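\documentclass[11pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist{nosep}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Ber}{\mathcal B}
\newcommand{\Lap}{\mathcal L}
\newcommand{\Fcl}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Berezin approximation in Schatten classes]
{Berezin Approximation in Schatten Classes:\\
Convergence on Balls and a Kakeya Obstruction in Higher Rank}
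\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 47B35; Secondary 32M15, 42B15, 46L52, 47B10}
\keywords{Bergman space, Berezin transform, Schatten class, bounded symmetric
domain, Schur multiplier, Besicovitch set}

\begin{document}

\begin{abstract}
The higher-order Berezin transforms attach to an operator $S$ on a weighted
Bergman space a sequence of Toeplitz operators $Q_m(S)$. Su\'arez asked
whether this sequence recovers $S$ in norm, and Mitkovski and Ouyang recently
found a compact operator on the disc for which it does not. We settle the
question in every Schatten class, on every bounded symmetric domain, and for
every weight:
\[
   \|Q_m(S)-S\|_p\longrightarrow0\qquad\text{for all }S\in\Sp_p
\]
if and only if $p=2$, or $1<p<\infty$ and the domain is a product of balls.

Convergence on the ball follows from a sectorial resolvent estimate for the
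invariant Laplacian on $\Sp_p$. Its proof rests on a Mikhlin theorem for Schur
multipliers in the nonisotropic metric. In higher rank, a scaling limit of
$Q_m$ contains a Fourier multiplier concentrated along a parabola, and
Besicovitch sets force divergence for every $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be an irreducible bounded symmetric domain in its
circular realization, with Jordan determinant $h(z,w)$, genus $\varkappa$, and
invariant measure $d\lambda=h(z,z)^{-\varkappa}dv$; see \cite{FK}. For
$\alpha>\varkappa-1$, let $c_\alpha$ make $c_\alpha h(z,z)^\alpha d\lambda$ a
probability measure. Fix $\nu>\varkappa-1$. The weighted Bergman space
$\Hs=A^2_\nu(\Omega)$ has reproducing kernel $h(z,w)^{-\nu}$ and normalized
kernels $k_z$. The Berezin transform and the Toeplitz operators are
\[
   B(S)(z)=\langle Sk_z,k_z\rangle,
   \qquad
   T_f=c_\nu\int_\Omega f(z)\,k_z\otimes k_z\,d\lambda(z).
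\]
For the unit ball $\B_n$ one has $h(z,w)=1-\langle z,w\rangle$ and
$\varkappa=n+1$.

Let $G$ be the identity component of the automorphism group, $K$ the stabilizer
of $0$, and $\pi$ the projective unitary representation of $G$ on $\Hs$. If
$\Psi$ commutes with $\pi(K)$ and $z=g0$, put $\Psi_z=\pi(g)\Psi\pi(g)^*$. For
an integer $m\geq0$, let $\Phi_m$ be the finite-rank operator with kernel
$(c_{\nu+m}/c_\nu)h(z,w)^m$, and set
\[
   B_m(S)(z)=\Tr\big(S(\Phi_m)_z\big),\qquad Q_m(S)=T_{B_m(S)}.
\]
On the unweighted Bergman space of the disc, $B_m$ is Su\'arez's $m$th Berezin
transform. On a reducible domain we choose a weight for each irreducible factor
and take tensor products. We write $\Sp_p$ for the Schatten classes, with
$\Sp_\infty$ the compact operators.

The maps $Q_m$ play the part of Fourier partial sums for operators. Su\'arez
\cite{Suarez2005} showed that $Q_m(S)\to S$ in norm for Toeplitz operators with
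bounded symbols and for radial elements of the Toeplitz algebra, and asked
whether this holds on the whole algebra. The transforms have since been studied
on the ball \cite{BHV,DDMO} and on general bounded symmetric domains
\cite{DDO}. Although Toeplitz operators are dense in the Toeplitz algebra of
the ball \cite{Xia}, Mitkovski and Ouyang \cite{MO} proved that $Q_m(S)$ can be
unbounded for a compact $S$ on the disc. This is the analogue of du
Bois-Reymond's divergent Fourier series. It leaves open whether any condition on
the size of $S$ beyond the Hilbert--Schmidt one restores convergence, and
whether the answer depends on the domain.

We answer both questions by proving the analogues of the theorem of M.~Riesz on
partial sums and the theorem of Fefferman on the ball multiplier.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Omega$ be a bounded symmetric domain and $1\leq p\leq\infty$. For any
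choice of weights, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|Q_m(S)-S\|_p\to0$ for every $S\in\Sp_p$.
\item $\sup_m\|Q_m:\Sp_p\to\Sp_p\|<\infty$.
\item Either $p=2$, or $1<p<\infty$ and $\Omega$ is a product of balls.
\end{enumerate}
In all other cases there is $S\in\Sp_p$ with $\sup_m\|Q_m(S)\|_p=\infty$.
\end{theorem}

The case $p=2$ is a consequence of known harmonic analysis on $G/K$. For the
unweighted disc, the case $p=\infty$, and by duality $p=1$, is the theorem of
\cite{MO}. To our knowledge the cases $1<p<\infty$, $p\neq2$, were open on every
domain, the disc included.

\begin{corollary}\label{cor:main}
Let $\Omega=\B_n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S\in\Sp_p$ for some $p<\infty$, then $Q_m(S)\to S$ in operator norm.
In particular, the counterexample of \cite{MO} lies in no such class.
\item For $1<p<\infty$, a bounded operator $S$ belongs to $\Sp_p$ if and only
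if $\sup_m\|Q_m(S)\|_p<\infty$.
\end{enumerate}
\end{corollary}

The positive half of Theorem~\ref{thm:main} comes from a statement about the
invariant Laplacian itself. Let $L\geq0$ be the Laplace--Beltrami operator of
$\Omega$. Its counterpart on operators is the self-adjoint operator $\Lap$ on
$\Sp_2$ that satisfies $\Lap T_f=T_{Lf}$; it is defined in
Section~\ref{sec:laplacian}.

\begin{theorem}\label{thm:resolvent}
Let $\Omega=\B_n$, $1<p<\infty$, and $\delta>0$. There are $C,t_0>0$ such that
\[
   \|\zeta(\zeta-\Lap)^{-1}S\|_p\leq C\|S\|_p,
   \qquad |\zeta|\geq t_0,\quad|\arg\zeta|\geq\delta,
\]
for all finite-rank $S$. The same bound holds after tensoring with the identity
of any matrix algebra.
\end{theorem}

The mechanism behind both halves is a dictionary between frequency and
distance. Put
\[
   \rho(z,w)=\frac{h(z,z)h(w,w)}{|h(z,w)|^2}\in(0,1].
\]
On the ball, the operator $k_z\otimes k_w$ lives where $\Lap$ has size
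$1/\rho(z,w)$. Since $Q_m$ is close to $e^{-\Lap/m}$, it behaves like a Schur
multiplier that cuts off the matrix $\langle Sk_w,k_z\rangle$ at
$\rho\approx1/m$. In rank one this cutoff is singular only along the diagonal
of the boundary. In higher rank the corresponding cutoff is also singular along
a curved hypersurface.

The proof has four steps. We first identify $Q_m$ as a function of $\Lap$. We
then prove a Mikhlin theorem for Schur multipliers on the ball, using random
martingales. Next we compress these multipliers to $\Hs$ and obtain a parametrix
for the resolvent. The ordinary compression loses a factor $e^{-\pi|\tau|}$ at
Mellin frequency $\tau$, which is too much, and we reduce the loss to a power of
$|\tau|$ by replacing $k_z$ with high $K$-types. Finally, we compute a scaling
limit of $Q_m$ on an arbitrary domain and apply the Besicovitch construction.

Several ideas come from elsewhere. The Euclidean Mikhlin theorem for Schur
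multipliers is due to Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate
\cite{CGPT}; our geometry and proof are different. Toeplitz operators built from
higher $K$-types were studied by Su\'arez \cite{Suarez2015}, following
Engli\v s. The Kakeya argument is Fefferman's \cite{Fefferman}, and it was
brought to Schur multipliers by Parcet, de la Salle and Tablate \cite{PST}.
Lafforgue and de la Salle \cite{LdlS} discovered that $\Sp_p$ Schur multipliers
on higher-rank groups are rigid for large $p$, and de la Salle \cite{dlS}
related the remaining range of $p$ to the Kakeya problem.

Sections~\ref{sec:laplacian}--\ref{sec:kakeya} treat irreducible domains.
Section~\ref{sec:conclusion} completes the proofs and explains the role of the
rank.

\section{The invariant Laplacian on Hilbert--Schmidt operators}
\label{sec:laplacian}

Choose coordinates in which $h(z,z)=\prod_j(1-s_j^2)$ and $|z|^2=\sum_js_j^2$,
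where the $s_j$ are the singular values of $z$. Scale $L$ so that it equals
$-\sum_j\partial_j\bar\partial_j$ at the origin. The kernel $\rho$ is
$G$-invariant and $|\langle k_z,k_w\rangle|^2=\rho(z,w)^\nu$. Put
\[
   \Ber_\alpha f(z)=c_\alpha\int_\Omega\rho(z,w)^\alpha f(w)\,d\lambda(w),
\]
so that $B(T_f)=\Ber_\nu f$. These operators commute with each other and with
$L$. They are positive contractions on $L^2(d\lambda)$, and they form an
approximate identity as $\alpha\to\infty$.

Recall that $B$ is injective, by polarization, and that
$c_\nu\int B(A)\,d\lambda=\Tr A$ for $A\in\Sp_1$. If $\Psi\geq0$ has finite rank
and commutes with $\pi(K)$, comparing Berezin transforms gives
\begin{equation}\label{eq:resolution}
   c_\nu\int_\Omega\Psi_z\,d\lambda(z)=(\Tr\Psi)I.
\end{equation}
Thus $S\mapsto\Tr(S\Psi_z)$ maps $\Sp_1$ to $L^1(d\lambda)$ and bounded
operators to $L^\infty$. The map $f\mapsto T_f$ goes the opposite way. By
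interpolation, each $Q_m$ is bounded on each $\Sp_p$.

\begin{lemma}\label{lem:spectral}
Put $\alpha=\nu+m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q_m(T_f)=T_{\Ber_\alpha f}$. For $1\leq p<\infty$, we have $Q_m(S)\to S$
in $\Sp_p$ for all $S$ in a dense subspace.
\item There is a $G$-equivariant unitary $U:L^2(d\lambda)\to\Sp_2$ with
\begin{equation}\label{eq:polar}
   B(S)=c_\nu^{-1/2}\Ber_\nu^{1/2}U^*S,
   \qquad Q_m=U\Ber_\alpha U^*\quad\text{on }\Sp_2.
\end{equation}
\item With $\Lap:=ULU^*$, we have $\|Q_m-e^{-\Lap/\alpha}:\Sp_2\to\Sp_2\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $B(\Phi_m)(z)=(c_\alpha/c_\nu)h(z,z)^\alpha$, we have
$B_m(T_f)=\Ber_\alpha f$. For $f\in C_c(\Omega)$ this converges to $f$ in
$L^p(d\lambda)$. The corresponding $T_f$ are dense in $\Sp_p$ because $B$ is
injective.

(b) This is the familiar polar decomposition; compare \cite{Repka,UU}. The map
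$T:L^2(d\lambda)\to\Sp_2$ has $T^*=c_\nu B$ and $T^*T=c_\nu\Ber_\nu$. It has
dense range. It is injective because $T_f=0$ says that the finite measure
$fh^\nu d\lambda$ annihilates all polynomials in $z,\bar z$. Hence
$T=U(c_\nu\Ber_\nu)^{1/2}$ with $U$ unitary and equivariant. Taking adjoints
gives the first formula, and (a) gives the second.

(c) Both $\Ber_\alpha$ and $e^{-L/\alpha}$ are convolutions with radial
probability measures. After the dilation $z\mapsto\sqrt\alpha z$, both densities
converge pointwise to $\pi^{-n}e^{-|z|^2}$. For the first this follows from
$h(z,z)=1-|z|^2+O(|z|^4)$ and $h(z,z)\leq e^{-|z|^2}$. For the second it is the
short-time asymptotics of the heat kernel. By Scheff\'e's lemma the total
variation distance between the two measures tends to zero, and this distance
dominates the operator norm of the difference.
\end{proof}

On the ball, $L$ has spectrum $[n^2/4,\infty)$, and in either variable
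\begin{equation}\label{eq:Lrho}
   L\rho^a=a(n-a)\rho^a+a^2\rho^{a+1}.
\end{equation}
Moreover $c_\alpha$ is a constant multiple of $\Gamma(\alpha)/\Gamma(\alpha-n)$.
Berezin's formula (see \cite{UU}) states that $\Ber_\alpha=b_\alpha(L)$, where,
for $x=\sigma(n-\sigma)$,
\begin{equation}\label{eq:berezin}
   b_\alpha(x)
   =\frac{\Gamma(\alpha-\sigma)\Gamma(\alpha-n+\sigma)}
         {\Gamma(\alpha)\Gamma(\alpha-n)}
   =\prod_{j\geq0}\Big(1+\frac{x}{(\alpha+j)(\alpha+j-n)}\Big)^{-1}.
\end{equation}
The same number is the eigenvalue of $\Ber_\alpha$ on the spherical function
with parameter $\sigma$, for $0\leq\Re\sigma\leq n$. In particular
$Q_m=b_{\nu+m}(\Lap)$.

For a bounded map $R$ on $\Sp_2$, let $\|R\|_{(p)}\in[0,\infty]$ be the supremum
over $N$ of the norm of $R\otimes\mathrm{id}$ on $\Sp_p(\Hs\otimes\C^N)$, tested
on finite-rank operators. This norm is submultiplicative and log-convex in
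$1/p$, and $\|R\|_{(2)}$ is the operator norm of $R$ on $\Sp_2$.

\section{A Mikhlin theorem for Schur multipliers on the ball}
\label{sec:mikhlin}

For a bounded function $M$ on $\B_n\times\B_n$, let $\|M\|_{(p)}$ be the
supremum of the $\Sp_p$ norms of the Schur multipliers
$[x_{ij}]\mapsto[M(z_i,z_j)x_{ij}]$, taken over finite families $(z_i)$ with
repetitions allowed. Then $\|M\|_{(2)}=\sup|M|$, and
$\|M\|_{(p)}=\|M\|_{(p')}\leq\|M\|_{(\infty)}$.

Put $d(z,w)=|1-\langle z,w\rangle|^{1/2}$. This function satisfies the triangle
inequality on the closed ball, and it is a doubling metric on the sphere
\cite[5.1.2 and 5.1.4]{Rudin}. The $d$-distance from $z$ to the sphere is
$(1-|z|)^{1/2}$, which is at most $d(z,w)$ for every $w$. Throughout this
section $s=4n+1$.

\begin{proposition}\label{prop:mikhlin}
For $k\in\mathbb Z$, let $F_k$ be a function on $\C$, supported in
$1/4\leq|u|\leq4$, with $\|F_k\|_{C^s}\leq1$. Put
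\[
   M_k(z,w)=F_k\big(4^k(1-\langle z,w\rangle)\big),\qquad M=\sum_kM_k.
\]
Then $\|M\|_{(p)}\leq C_{p,n}$ for $1<p<\infty$.
\end{proposition}

The function $M_k$ is supported where $2^{-k-1}\leq d\leq2^{-k+1}$, so only
$k\geq-1$ contributes. We begin with one scale.

\begin{lemma}\label{lem:one-scale}
We have $\|M_k\|_{(\infty)}\leq C$. If $d(z,z'),d(w,w')\leq\varepsilon2^{-k}$
with $\varepsilon\leq1$, then $|M_k(z,w)-M_k(z',w')|\leq C\varepsilon$.
\end{lemma}

\begin{proof}
Let $r=2^{-k}$ and take a maximal $r$-separated subset of the sphere. Every
point whose row or column is nonzero lies within $3r$ of one of these centres;
assign it to such a centre. If $M_k(z,w)\neq0$, the centres of $z$ and $w$ are
within $8r$. By doubling, $M_k$ is a sum of boundedly many direct sums of
blocks, so it is enough to bound one block.

Rotate its centre to $(1,0,\dots,0)$ and write $z=(1-r^2u,rv)$ and
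$w=(1-r^2u',rv')$. The new variables range over a fixed bounded set, and
\[
   4^k(1-\langle z,w\rangle)=u+\overline{u'}-r^2u\overline{u'}-\langle v,v'\rangle.
\]
The block is therefore the restriction of a compactly supported function on
$\R^{4n}$ with bounded $C^s$ norm. Its Fourier series converges absolutely, and
each character is a row factor times a column factor. This proves the first
claim.

For the second, we may assume that one of the two values is nonzero, so that all
distances involved are $O(2^{-k})$. Since $|z-w|\leq\sqrt2\,d(z,w)$,
\[
   |\langle z-z',w\rangle|
   \leq|\langle z-z',w-z\rangle|+|\langle z-z',z\rangle|
   \leq2d(z,z')d(z,w)+3d(z,z')^2.
\]
This is $O(\varepsilon4^{-k})$, and the variable $w$ is treated in the same way.
\end{proof}

Fix a finite family $(z_i)$. The next lemma is a standard construction in
doubling spaces; compare \cite{GKL}.

\begin{lemma}\label{lem:partition}
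For every $r>0$ there is a random partition of the index set such that distinct
indices in one cell satisfy $d(z_i,z_j)\leq6r$, and any two indices are
separated with probability at most $Cd(z_i,z_j)/r$.
\end{lemma}

\begin{proof}
Order a maximal $r$-separated subset $\{\xi_l\}$ of the sphere, and choose $R$
uniformly in $[2r,3r]$. Put $i$ in the cell of the first $l$ with
$d(z_i,\xi_l)\leq R$. Unassigned indices form singletons.

Suppose that $d(z_i,z_j)\leq r$. Then both points are within $r$ of the sphere,
so both indices are assigned. They can be separated only if $R$ lies between
$d(z_i,\xi_l)$ and $d(z_j,\xi_l)$ for some $\xi_l$ within $4r$ of $z_i$. There
are boundedly many such centres, and each contributes probability at most
$d(z_i,z_j)/r$.
\end{proof}

We use the noncommutative Burkholder inequality of Junge and Xu
\cite[Theorem~5.1]{JX}. Let $2\leq q<\infty$, let $(x_k)$ be a finite sequence of
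matrix martingale differences, and let $\mathcal E_k^-$ be the conditional
expectation preceding $x_k$. Then, with constants depending only on $q$,
\begin{equation}\label{eq:burkholder}
   \Big\|\sum x_k\Big\|_q\asymp
   \Big(\sum\|x_k\|_q^q\Big)^{1/q}
   +\Big\|\sum\mathcal E_k^-(x_k^*x_k)\Big\|_{q/2}^{1/2}
   +\Big\|\sum\mathcal E_k^-(x_kx_k^*)\Big\|_{q/2}^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:mikhlin}]
By duality we may assume $2<p<q<\infty$. The diagonal entries $i=j$ define a
multiplier of norm at most $\sup|M|$, so we discard them. For each $N\geq5$ we
construct a multiplier $M^{(N)}$ such that
\begin{equation}\label{eq:two-bounds}
   \|M^{(N)}:\Sp_q\to\Sp_q\|\leq C_qN,
   \qquad
   \sup_{i\neq j}|M(z_i,z_j)-M^{(N)}_{ij}|\leq C2^{-N}.
\end{equation}
Interpolation between $\Sp_2$ and $\Sp_q$ then shows that the $\Sp_p$ norms of
$M^{(N+1)}-M^{(N)}$ decay geometrically, and the proposition follows.

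For $l\geq-1$ let $\mathcal P_l$ be the partition of Lemma~\ref{lem:partition}
with $r=2^{N-l}$. Let $\mathcal Q_k$ be the common refinement of the
$\mathcal P_l$ with $l\leq k$ and $l\equiv k\pmod{2N}$. Put $e_k(i,j)=1$ if
$i,j$ share a cell of $\mathcal Q_k$ but not a cell of $\mathcal Q_{k+2N}$, and
$e_k(i,j)=0$ otherwise. Choose a representative in each cell of
$\mathcal Q_{k+2N}$, write $i'$ for the representative of the cell of $i$, and
set
\[
   M_k^\flat(i,j)=M_k(z_{i'},z_{j'}),
   \qquad
   M^{(N)}=\mathbb E\sum_ke_kM_k^\flat.
\]
Only finitely many $k$ contribute.

Either $i'=i$ or $d(z_i,z_{i'})\leq6\cdot2^{-k-N}$. By
Lemma~\ref{lem:one-scale}, $|M_k^\flat(i,j)-M_k(z_i,z_j)|\leq C2^{-N}$. Both
terms vanish unless $2^{-k-3}\leq d(z_i,z_j)\leq2^{-k+2}$, which allows
boundedly many $k$. Suppose that $i\neq j$ and $M_k(z_i,z_j)\neq0$. Then
$\mathcal Q_{k+2N}$ always separates $i$ from $j$, while $\mathcal Q_k$ does so
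with probability at most $C\sum_{l\leq k}2^{-k}2^{l-N}\leq C'2^{-N}$. This
proves the second bound in \eqref{eq:two-bounds}.

For the first, fix the partitions and a residue class of $k$ modulo $2N$. Let
$\mathcal E_k$ be the conditional expectation onto the matrices that are block
diagonal for $\mathcal Q_k$. Given a matrix $x$, write $\circ$ for the entrywise
product and put
\[
   x_k=(\mathcal E_k-\mathcal E_{k+2N})x=e_k\circ x,
   \qquad y_k=M_k^\flat\circ x_k.
\]
In order of decreasing $k$, both sequences are martingale differences, with
$\mathcal E_k^-=\mathcal E_{k+2N}$, and $\|\sum x_k\|_q\leq2\|x\|_q$.
Lemma~\ref{lem:one-scale} gives $\|y_k\|_q\leq C\|x_k\|_q$. On the columns
belonging to one cell of $\mathcal Q_{k+2N}$, the multiplier $M_k^\flat$ acts as
left multiplication by a diagonal contraction. Hence
\[
   \mathcal E_{k+2N}(y_k^*y_k)\leq\mathcal E_{k+2N}(x_k^*x_k),
\]
and the same holds for $y_ky_k^*$. Two applications of \eqref{eq:burkholder}
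give $\|\sum y_k\|_q\leq C_q\|x\|_q$. Summing over the $2N$ residue classes and
taking the expectation completes the proof.
\end{proof}

\begin{corollary}\label{cor:powers}
For $1<p<\infty$ and $\tau\in\R$,
\[
   \|\rho^{i\tau}\|_{(p)}\leq C_p(1+|\tau|)^s,
   \qquad
   \sup_{t>0}\Big\|\pv\int_{-1}^1(t\rho)^{i\tau}\frac{d\tau}\tau\Big\|_{(p)}<\infty.
\]
\end{corollary}

\begin{proof}
Up to unimodular row and column factors, $\rho^{i\tau}$ equals
$|1-\langle z,w\rangle|^{-2i\tau}$. A smooth dyadic partition of unity and
Proposition~\ref{prop:mikhlin} give the first bound.

The second follows by transference, as in \cite{DV}. On a finite family, the
multipliers $W(\tau)=(t\rho)^{i\tau}$ form a group, bounded on $\Sp_p$ for
$|\tau|\leq2$ uniformly in $t$ and in the family. For $|u|\leq1$,
\[
   \int_{\varepsilon<|\tau|<1}W(\tau)x\,\frac{d\tau}\tau
   =W(-u)\int_{\varepsilon<|\tau|<1}W(u+\tau)x\,\frac{d\tau}\tau.
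\]
Average the $p$th power of the norm over $u$. The truncated Hilbert transforms
are uniformly bounded on $L^p(\R;\Sp_p)$ because $\Sp_p$ is a UMD space
\cite[Chapter~5]{HNVW}. Applying this to $\mathbf 1_{[-2,2]}(u)W(u)x$ gives the
claim.
\end{proof}

\section{The resolvent estimate on the ball}
\label{sec:resolvent}

In this section $\Omega=\B_n$, and $x$ ranges over $[n^2/4,\infty)$. Let
$\Psi^\ell$ be the orthogonal projection onto the homogeneous polynomials of
degree $\ell$, divided by its rank. Thus $\Psi^0_z=k_z\otimes k_z$. By
\eqref{eq:resolution}, the formula
$(V_\ell f)(z)=c_\nu^{1/2}(\Psi^\ell_z)^{1/2}f$ defines an isometry
$V_\ell:\Hs\to L^2(d\lambda;\Hs)$. For bounded continuous $M$ and $S\in\Sp_2$,
multiply the kernel of $V_\ell SV_\ell^*$ by $M$ and compress back to $\Hs$. The
result is
\[
   \Theta^\ell[M](S)
   =c_\nu^2\iint M(z,w)\,\Psi^\ell_zS\Psi^\ell_w\,d\lambda(z)\,d\lambda(w).
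\]
Bounded pointwise convergence of $M$ implies convergence of $\Theta^\ell[M](S)$
in $\Sp_2$. Approximating $M$ by step functions, and recalling that repetitions
are allowed in the definition of $\|M\|_{(p)}$, we obtain
\begin{equation}\label{eq:compression}
   \|\Theta^\ell[M]\|_{(p)}\leq\|M\|_{(p)}.
\end{equation}

With $x=\sigma(n-\sigma)$, put
\[
   \gamma(a)=\frac{\Gamma(\nu-n+a)}{\Gamma(\nu-n)},
   \qquad
   J_a(x)=\frac{\Gamma(\nu-\sigma)\Gamma(\nu-n+\sigma)}
               {\Gamma(\nu+a-\sigma)\Gamma(\nu+a-n+\sigma)}.
\]
Then $J_0=1$, and Stirling's formula gives
\begin{equation}\label{eq:stirling}
   x^aJ_a(x)\longrightarrow1\quad(x\to\infty),
   \qquad\text{locally uniformly in }a\in\C.
\end{equation}

\begin{lemma}\label{lem:eigenvalue}
For $\Re a\geq0$, we have $\Theta^0[\rho^a]=\gamma(a)^2J_a(\Lap)$.
\end{lemma}

\begin{proof}
Suppose first that $a>0$, and put $\alpha=\nu+a$. Given $S\in\Sp_2$, multiply its
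kernel by $h(z,w)^{-a}$. This produces the kernel of a Hilbert--Schmidt operator
$S'$ on $A^2_\alpha$ with the same Berezin transform as $S$, and
\[
   \langle\Theta^0[\rho^a]S,S\rangle
   =c_\nu^2\iint\rho^a|\langle Sk_w,k_z\rangle|^2\,d\lambda\,d\lambda
   =\frac{c_\nu^2}{c_\alpha^2}\|S'\|_2^2.
\]
Applying \eqref{eq:polar} with the weights $\nu$ and $\alpha$ gives
\[
   \|S'\|_2^2=c_\alpha\|\Ber_\alpha^{-1/2}B(S)\|^2
   =\frac{c_\alpha}{c_\nu}\big\langle(b_\nu/b_\alpha)(\Lap)S,S\big\rangle.
\]
By \eqref{eq:berezin}, $c_\nu b_\nu/(c_\alpha b_\alpha)=\gamma(a)^2J_a$. Both
sides of the asserted identity are weakly holomorphic for $\Re a>0$ and weakly
continuous up to the imaginary axis, so the identity extends.
\end{proof}

Thus $\Theta^0[\rho^{i\tau}]$ resembles $\Lap^{-i\tau}$, but with the
exponentially small factor $\gamma(i\tau)^2$. Higher $K$-types remove this
defect.

\begin{lemma}\label{lem:ktypes}
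There are continuous functions $\theta_\ell(\tau,x)$ and $\gamma_\ell(\tau)$ such
that $\Theta^\ell[\rho^{i\tau}]=\theta_\ell(\tau,\Lap)$ and
\[
   \theta_\ell(\tau,x)-\gamma_\ell(\tau)^2x^{-i\tau}\longrightarrow0
   \quad(x\to\infty),
\]
locally uniformly in $\tau\in\R$. There is $c>0$ such that, for every $T$, some
$\ell$ satisfies
\[
   |\gamma_\ell(\tau)|\geq c(1+|\tau|)^{-2n}\qquad\text{for all }|\tau|\leq T.
\]
\end{lemma}

\begin{proof}
The function $B(\Psi^\ell)$ is a multiple of $|z|^{2\ell}(1-|z|^2)^\nu$. By
\eqref{eq:Lrho} it equals $\varpi_\ell(L)(1-|z|^2)^\nu$ for a real polynomial
$\varpi_\ell$. Invariance and the injectivity of $B$ give
$\Psi^\ell_z=\varpi_\ell(L_z)\Psi^0_z$. Integration by parts then yields
\begin{equation}\label{eq:parts}
   \Theta^\ell[M]=\Theta^0[\varpi_\ell(L_z)\varpi_\ell(L_w)M]
\end{equation}
for smooth compactly supported $M$.

The identity extends to $M=\rho^{i\tau}$. Indeed, for $g,g'\in SU(n,1)$ we have
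$\rho(g0,g'0)=|(g^{-1}g')_{00}|^{-2}$, and this matrix entry dominates all the
others. Hence all derivatives of $\log\rho$ along left-invariant vector fields
in $g$ and $g'$ are bounded. Take a smooth $\chi$ that is $0$ near $0$ and $1$
near $\infty$, apply \eqref{eq:parts} to
$\chi(j\rho(z,0))\chi(j\rho(w,0))\rho^{i\tau}$, and let $j\to\infty$. The
symbols on both sides converge boundedly.

Write $a=i\tau$. By \eqref{eq:Lrho},
\[
   \varpi_\ell(L_z)\varpi_\ell(L_w)\rho^a
   =\varpi_\ell(a(n-a))^2\rho^a+\sum_{j=1}^{2\ell}e_j(a)\rho^{a+j}
\]
with polynomial coefficients $e_j$. Lemma~\ref{lem:eigenvalue} and
\eqref{eq:stirling} now give the first assertion, with
$\gamma_\ell(\tau)=\varpi_\ell(a(n-a))\gamma(a)$.

To estimate $\gamma_\ell$, use the spherical function
\[
   \phi_a(z)=(1-|z|^2)^aI_a(z),
   \qquad
   I_a(z)=\int_{\partial\B_n}|1-\langle z,\xi\rangle|^{-2a}\,d\xi,
\]
where $d\xi$ is normalized surface measure. It satisfies $|\phi_a|\leq1$ and
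$L\phi_a=a(n-a)\phi_a$. The measure $d\mu_\ell=c_\nu B(\Psi^\ell)\,d\lambda$ is a
probability measure, and \eqref{eq:berezin} gives
\[
   \int\phi_a\,d\mu_\ell
   =\varpi_\ell(a(n-a))\,b_\nu(a(n-a))
   =\gamma_\ell(\tau)\frac{\Gamma(\nu-a)}{\Gamma(\nu)}.
\]
Under $\mu_\ell$, the variable $|z|^2$ has the beta distribution with parameters
$\ell+n$ and $\nu-n$. Therefore $\ell(1-|z|^2)$ converges in law to a gamma
variable, whose $a$th moment is $\gamma(a)$. Also
\[
   I_a(z)={}_2F_1(a,a;n;|z|^2)\longrightarrow
   \frac{\Gamma(n)\Gamma(n-2a)}{\Gamma(n-a)^2}\qquad(|z|\to1).
\]
Consequently, locally uniformly in $\tau$,
\[
   \lim_{\ell\to\infty}|\gamma_\ell(\tau)|
   =\left|\frac{\Gamma(n)\Gamma(n-2i\tau)}{\Gamma(n-i\tau)^2}\cdot
     \frac{\Gamma(\nu)\gamma(i\tau)}{\Gamma(\nu-i\tau)}\right|
   \asymp(1+|\tau|)^{1/2-2n}.
\]
The exponential factors in Stirling's formula cancel in each of the two
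fractions. This proves the second assertion.
\end{proof}

Let $\Fcl$ be the class of functions that are holomorphic on some sector
$|\arg y|<\delta$ and approach finite limits at $0$ and at $\infty$ at a power
rate. Each $f\in\Fcl$ is a linear combination of $1$, of $1/(1+y)$, and of a
function with power decay at both ends. We have
\[
   \frac1{1+y}=\frac12+\pv\int_\R\frac{y^{-i\tau}}{2i\sinh\pi\tau}\,d\tau,
\]
and Mellin inversion handles the decaying part. Hence
\begin{equation}\label{eq:mellin}
   f(y)=c+\pv\int_\R\omega_f(\tau)y^{-i\tau}\,d\tau\qquad(y>0),
\end{equation}
where $\omega_f(\tau)-c'/\tau$ is bounded on $[-1,1]$ for some $c'$, and
$\omega_f$ decays exponentially. The truncated integrals are bounded uniformly
in $y$. Let $\eta$ be the law of the product of two independent gamma variables
with parameter $\nu-n$, so that $\int u^a\,d\eta(u)=\gamma(a)^2$.

\begin{lemma}\label{lem:calculus}
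Let $f\in\Fcl$ and $1<q<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\Theta^0[f(t\rho)]=f_t(\Lap)$, where
$\sup_{t>0}\|f_t(\Lap)\|_{(q)}<\infty$ and
\[
   \sup_x\Big|f_t(x)-\int f(tu/x)\,d\eta(u)\Big|\longrightarrow0
   \qquad(t\to\infty).
\]
\item There is $C=C(f,q)$ such that, for every $\varepsilon>0$ and all
sufficiently large $t$, some function $\tilde f_t$ satisfies
\[
   \|\tilde f_t(\Lap)\|_{(q)}\leq C,
   \qquad\sup_x|\tilde f_t(x)-f(x/t)|\leq\varepsilon.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use a uniform form of the Riemann--Lebesgue lemma. Let $v$ be bounded on
$[-T,T]$. Let $e(\tau,x)$ be continuous, and suppose that it tends to $0$ as
$x\to\infty$, uniformly for $|\tau|\leq T$. Then the functions $v\,e(\cdot,x)$
form a precompact subset of $L^1$, so
\begin{equation}\label{eq:RL}
   \sup_x\Big|\int_{-T}^Tv(\tau)e(\tau,x)t^{\pm i\tau}\,d\tau\Big|\longrightarrow0
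   \qquad(t\to\infty).
\end{equation}
This applies to $e=(J_{i\tau}(x)-x^{-i\tau})/\tau$, by \eqref{eq:stirling} and
because $x^aJ_a(x)-1$ is holomorphic in $a$ and vanishes at $a=0$.

(a) The norm bound follows from \eqref{eq:mellin}, \eqref{eq:compression} and
Corollary~\ref{cor:powers}. By Lemma~\ref{lem:eigenvalue}, the difference to be
estimated is
\[
   \int_\R\omega_f(-\tau)\,t^{i\tau}\gamma(i\tau)^2
      \big(J_{i\tau}(x)-x^{-i\tau}\big)\,d\tau.
\]
We have $|\gamma(i\tau)|\leq1$, and $|\gamma(i\tau)^2J_{i\tau}|\leq1$ by
\eqref{eq:compression} with $p=2$. So the part $|\tau|>T$ is uniformly small for
large $T$, and \eqref{eq:RL} handles the rest.

(b) Choose $T>1$ with $\int_{|\tau|>T}|\omega_f|\leq\varepsilon/2$, and take
$\ell$ from Lemma~\ref{lem:ktypes}. Put
\[
   \tilde f_t(x)=c+\pv\int_{-1}^1\omega_f(\tau)t^{i\tau}J_{i\tau}(x)\,d\tau
   +\int_{1<|\tau|\leq T}\omega_f(\tau)t^{i\tau}
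      \frac{\theta_\ell(\tau,x)}{\gamma_\ell(\tau)^2}\,d\tau.
\]
By \eqref{eq:RL}, this is uniformly within $\varepsilon$ of $f(x/t)$ for large
$t$. In the first integral,
$J_{i\tau}(\Lap)=\gamma(i\tau)^{-2}\Theta^0[\rho^{i\tau}]$, and
$\omega_f(\tau)\gamma(i\tau)^{-2}-c'/\tau$ is bounded.
Corollary~\ref{cor:powers} therefore bounds its $(q)$-norm uniformly in $t$. The
second integral has $(q)$-norm at most
\[
   C\int_{|\tau|>1}|\omega_f(\tau)|(1+|\tau|)^{s+4n}\,d\tau,
\]
which is finite and does not depend on $T$, $\ell$ or $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
We may assume $p\neq2$. Choose $q\in(1,\infty)$ so that $p$ lies strictly between
$2$ and $q$. Fix $\vartheta\in(-\pi,\pi)$. We bound
$(1+e^{-i\vartheta}\Lap/t)^{-1}$ for all large $t$. A Neumann series extends such
a bound to nearby angles, so compactness will then give the theorem.

The functional equation of the gamma function and Lemma~\ref{lem:eigenvalue}
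give, for integers $j\geq1$,
\[
   \Lap\Theta^0[\rho^j]
   =(\nu-n-1+j)^2\,\Theta^0[\rho^{j-1}]-(\nu-1+j)(\nu-n-1+j)\,\Theta^0[\rho^j].
\]
Let $\varphi(u)=u/(1+u)$ and $D=u\,d/du$, and put
\[
   \varphi_1=u^{-1}(\nu-n-1+D)^2\varphi,
   \qquad
   \varphi_2=-(\nu-1+D)(\nu-n-1+D)\varphi.
\]
These three functions are polynomials in $1/(1+u)$, so they belong to $\Fcl$.
Set $G_t=\Theta^0[\varphi(t\rho)]$. Approximate $\varphi(t\,\cdot)$ in $C^2[0,1]$
by polynomials vanishing at $0$. Since $\Lap$ is closed, we obtain
\begin{equation}\label{eq:LG}
   t^{-1}\Lap G_t=\Theta^0[\varphi_1(t\rho)]+t^{-1}\Theta^0[\varphi_2(t\rho)].
\end{equation}

By Lemma~\ref{lem:calculus}(a), the operators $G_t$ and
\[
   R_t=(1+e^{-i\vartheta}\Lap/t)G_t=r_t(\Lap)
\]
have uniformly bounded $(q)$-norms for $t\geq1$. Put
$g(y)=\int u(u+y)^{-1}d\eta(u)$. Evaluating \eqref{eq:LG} at $x=ty$ and letting
$t\to\infty$ shows that $\int\varphi_1(u/y)\,d\eta(u)=yg(y)$. Hence
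\[
   \sup_x|r_t(x)-r(x/t)|\longrightarrow0,
   \qquad r(y)=(1+e^{-i\vartheta}y)g(y).
\]
On a sufficiently narrow sector, $r$ is holomorphic and has no zeros, because
$\Re g>0$ there. The measure $\eta$ has all positive moments and some negative
ones. Thus $g(y)=1+O(|y|^\epsilon)$ at $0$ for some $\epsilon>0$, and
$yg(y)=\gamma(1)^2+O(|y|^{-1})$ at $\infty$. It follows that $1/r\in\Fcl$.

Apply Lemma~\ref{lem:calculus}(b) to $f=1/r$, and put $A_t=\tilde f_t(\Lap)$ and
$E_t=R_tA_t-I$. For all large $t$,
\[
   \|E_t\|_{(q)}\leq C,\qquad\|E_t\|_{(2)}\leq C\varepsilon,
\]
where $C$ is independent of $\varepsilon$. By interpolation we can fix
$\varepsilon$ so that $\|E_t\|_{(p)}$ and $\|E_t\|_{(2)}$ are both at most $1/2$.
Then
\[
   (1+e^{-i\vartheta}\Lap/t)^{-1}=G_tA_t\sum_{j\geq0}(-E_t)^j,
\]
and the right side is uniformly bounded in the $(p)$-norm.
\end{proof}

\begin{proposition}\label{prop:ball}
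For $1<p<\infty$, we have $\limsup_m\|Q_m\|_{(p)}<\infty$ on $\B_n$.
\end{proposition}

\begin{proof}
Let $\alpha=\nu+m$ be large, and let $\Gamma_\alpha$ be the boundary of
$\{|\zeta|<\alpha\}\cup\{|\arg\zeta|<\pi/4\}$. The product in \eqref{eq:berezin}
is holomorphic on a neighbourhood of this region, and
\[
   \sum_{j\geq0}\frac1{(\alpha+j)(\alpha+j-n)}\asymp\frac1\alpha.
\]
Hence $|b_\alpha(\zeta)|\leq C$ for $|\zeta|\leq\alpha$, while
$|b_\alpha(\zeta)|\leq(1+c|\zeta|/\alpha)^{-1}$ for $|\arg\zeta|\leq\pi/4$. By
Cauchy's formula and the spectral theorem,
\[
   Q_m=\frac1{2\pi i}\int_{\Gamma_\alpha}b_\alpha(\zeta)(\zeta-\Lap)^{-1}\,d\zeta
\]
on $\Sp_2$. Theorem~\ref{thm:resolvent} gives
$\|Q_m\|_{(p)}\leq C\int_{\Gamma_\alpha}|b_\alpha(\zeta)|\,|d\zeta|/|\zeta|\leq C'$.
\end{proof}

\section{A scaling limit and the Kakeya obstruction}
\label{sec:kakeya}

Now let $\Omega$ be any irreducible domain, of rank $r$, and let $\omega$ be the
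standard symplectic form on $\R^{2r}$. Put
\[
   \Lambda_p=\liminf_{m\to\infty}\|Q_m:\Sp_p\to\Sp_p\|.
\]

\begin{proposition}\label{prop:limit}
There is a probability measure $\mu\neq\delta_0$ on $[0,\infty)$ with the
following property. Put $F(s)=\int e^{-s^2u}d\mu(u)$. For $1\leq p\leq\infty$ and
all $x_1,\dots,x_N,y_1,\dots,y_N\in\R^{2r}$, the Schur multiplier
$[F(\omega(x_i,y_j))]$ has norm at most $\Lambda_p$ on $\Sp_p$.
\end{proposition}

\begin{proof}
The Lie algebra $\mathfrak g$ of $G$ has restricted root system $C_r$ or $BC_r$,
and its long roots have multiplicity one \cite{FK}. By
\cite[Th\'eor\`eme~7.2]{BT}, it contains a split subalgebra with root system
$C_r$ and the same long root spaces. We identify this subalgebra with
$\mathfrak{sp}(\R^{2r},\omega)$.

For $x\in\R^{2r}$, let $X(x)$ be the element $v\mapsto\omega(x,v)x$. Choose $x_0$
so that $X_+=X(x_0)$ is a long root vector, and let $X_0$ be its coroot. The
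eigenvalues of $\operatorname{ad}X_0$ on $\mathfrak g$ lie in $\{0,\pm1,\pm2\}$.
The eigenspaces for $\pm2$ are lines, spanned by $X_+$ and a vector $X_-$. Let
$\beta$ be the multiple of the Killing form whose Casimir element
$\sum_aZ_aZ^a$ acts on $L^2(d\lambda)$ as $-L$, and normalize
$\beta(X_+,X_-)=1$. On the subalgebra, $\beta$ is a nonzero multiple of the trace
form. Hence
\[
   \beta(X(x),X(y))=\kappa\,\omega(x,y)^2\qquad\text{with }\kappa\neq0.
\]

For $x\neq0$ choose $u_x\in G$ with $\Ad(u_x)X_+=X(x)$. Define $t$ by
$e^{4t}=\alpha=\nu+m$, and put $g_x=u_x\exp(tX_0)$. As $m\to\infty$,
\begin{equation}\label{eq:ad}
\begin{aligned}
   e^{-2t}\Ad(g_x)Z&\longrightarrow\beta(Z,X_-)X(x),\\
   e^{-2t}\Ad(g_x^{-1})Z&\longrightarrow\beta(Z,X(x))X_-.
\end{aligned}
\end{equation}
Suppose that $x$ and $x'$ are not proportional. The two limits in the first line
then have different ranges, so $g_x^{-1}g_{x'}$ has no convergent subsequence.
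It follows that
\begin{equation}\label{eq:weak}
   \pi(g_x)^*\pi(g_{x'})\longrightarrow0\quad\text{weakly},
\end{equation}
because $k_z\to0$ weakly at the boundary.

Let $\mathcal D$ be the span of the operators $v\otimes v'$ with $v,v'$ smooth
vectors of $\pi$. Since $U$ is equivariant, $-\Lap$ acts on $\mathcal D$ as the
Casimir element of the conjugation action. The Casimir element of $\pi$ is a
scalar, so for a constant $c_\pi$,
\[
   \Lap S=c_\pi S+2\sum_ad\pi(Z_a)\,S\,d\pi(Z^a),\qquad S\in\mathcal D.
\]
Consider the nonnegative self-adjoint operators
\[
   \Lap_{x,y}S=\alpha^{-1}\pi(g_x)^*\,\Lap\big(\pi(g_x)S\pi(g_y)^*\big)\,\pi(g_y).
\]
The second line of \eqref{eq:ad} gives
\[
   \alpha^{-1}\sum_a\Ad(g_x^{-1})Z_a\otimes\Ad(g_y^{-1})Z^a
   \longrightarrow\kappa\,\omega(x,y)^2X_-\otimes X_-.
\]
Hence $\Lap_{x,y}S\to\omega(x,y)^2\mathcal AS$ in $\Sp_2$ for $S\in\mathcal D$,
where
\[
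   \mathcal AS=2\kappa\,d\pi(X_-)\,S\,d\pi(X_-).
\]
The operator $\mathcal A$ is a real multiple of a tensor product of two
essentially self-adjoint operators, so it is essentially self-adjoint on
$\mathcal D$. It is nonnegative, being a limit of nonnegative operators.
Convergence on a core implies strong resolvent convergence, and so
\begin{equation}\label{eq:strong}
   e^{-\Lap_{x,y}}\longrightarrow e^{-\omega(x,y)^2\mathcal A}\quad\text{strongly};
\end{equation}
see \cite[Theorems VIII.20, VIII.25 and VIII.33]{RS}.

Fix a smooth unit vector $v$ with $d\pi(X_-)v\neq0$, and let $\mu$ be the
spectral measure of $\mathcal A$ at $v\otimes v$. Then $\mu\neq\delta_0$. By
continuity of $F$, we may assume that the $x_i$ are nonzero and pairwise
nonproportional, and likewise the $y_j$. Define $V,W:\C^N\to\Hs$ by
$Ve_i=\pi(g_{x_i})v$ and $We_j=\pi(g_{y_j})v$. By \eqref{eq:weak}, both maps have
norm tending to $1$. For a matrix $A$, Lemma~\ref{lem:spectral}(c) and
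\eqref{eq:strong} give, in $\Sp_2$,
\[
   Q_m(VAW^*)=\sum_{i,j}A_{ij}\,\pi(g_{x_i})R_{ij}\pi(g_{y_j})^*+o(1),
\]
where $R_{ij}=e^{-\omega(x_i,y_j)^2\mathcal A}(v\otimes v)$. The $R_{ij}$ are fixed
compact operators. By \eqref{eq:weak}, the $(i,j)$ entry of $V^*Q_m(VAW^*)W$
therefore converges to
\[
   A_{ij}\langle R_{ij}v,v\rangle=A_{ij}F(\omega(x_i,y_j)).
\]
Taking $\Sp_p$ norms proves the proposition.
\end{proof}

A single symplectic plane already settles the endpoints.

\begin{proposition}\label{prop:endpoints}
On every irreducible domain, $\Lambda_1=\Lambda_\infty=\infty$, and
$\Lambda_p\geq c\max(p,p')^2-1$ for $1<p<\infty$.
\end{proposition}

\begin{proof}
For integers $a,b,a',b'$, take the points $x=(R^a,R^b)$ and
$y=(-R^{-b'-1/2},R^{-a'-1/2})$ of a symplectic plane. Then
$\omega(x,y)=R^{a-a'-1/2}+R^{b-b'-1/2}$. Put $\mu_0=\mu(\{0\})<1$. As
$R\to\infty$,
\[
   F(\omega(x,y))\longrightarrow
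   \mu_0+(1-\mu_0)\mathbf 1_{a\leq a'}\mathbf 1_{b\leq b'}.
\]
The product of indicators is the tensor square of the triangular truncation. That
truncation is unbounded on $\Sp_1$ and $\Sp_\infty$, and its norm on $\Sp_p$ is
comparable to $\max(p,p')$ \cite{GK}.
\end{proof}

Two symplectic planes produce curvature.

\begin{proposition}\label{prop:kakeya}
If $r\geq2$, then $\Lambda_p=\infty$ for every $p\neq2$.
\end{proposition}

\begin{proof}
Suppose that $1<p<\infty$, $p\neq2$, and $\Lambda_p<\infty$. On
$\R^4\subset\R^{2r}$ write $\omega(x,y)=x_1y_4-x_4y_1+x_2y_3-x_3y_2$. For
$\xi,\xi'\in\R^2$, take
\[
   x=(1,\,2\xi_1,\,0,\,\xi_1^2-\xi_2),
   \qquad
   y=(1,\,0,\,\xi_1',\,-\xi_2'-\xi_1'^2).
\]
Then $\omega(x,y)=(\xi_2-\xi_2')-(\xi_1-\xi_1')^2$. Put
$M(\xi)=F(\xi_2-\xi_1^2)$. By Proposition~\ref{prop:limit}, every Schur multiplier
$[M(\xi_i-\xi_j')]$ has $\Sp_p$ norm at most $\Lambda_p$.

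We transfer this to a Fourier multiplier, as in \cite{NR}. For a trigonometric
polynomial $f$ on $\mathbb T^2$, computing moments gives
\[
   N^{-2}\big\|[\hat f(k-l)]_{k,l\in\{1,\dots,N\}^2}\big\|_p^p
   \longrightarrow\|f\|_{L^p(\mathbb T^2)}^p.
\]
So for every $\varepsilon>0$, the sequence $M(\varepsilon k)$ is a multiplier of
$L^p(\mathbb T^2)$ of norm at most $\Lambda_p$. By
\cite[Theorem~VII.3.18]{SW}, $M$ is a Fourier multiplier of $L^p(\R^2)$. By
duality we may assume $p<2$.

The dilates $M_R(\xi)=F(\xi_2-\xi_1^2/R^2)$ have the same multiplier norm, and for
real $s_j$,
\[
   M_R\big(\xi+R^2(s_j,s_j^2)\big)=F(\xi_2-2s_j\xi_1-\xi_1^2/R^2).
\]
Apply the $\ell^2$-valued extension of $M_R$ to functions $f_j$ modulated by the
frequencies $R^2(s_j,s_j^2)$, and let $R\to\infty$. This gives
\begin{equation}\label{eq:meyer}
   \Big\|\Big(\sum_j|H_jf_j|^2\Big)^{1/2}\Big\|_{L^p}
   \leq C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^p},
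\end{equation}
where $H_j$ has symbol $F(\xi\cdot v_j)$ with $v_j=(-2s_j,1)$, and $C$ does not
depend on the $s_j$.

The function $F$ is the Fourier transform of a probability measure $\varsigma$,
namely a mixture of centred Gaussians, not all degenerate. Therefore
\[
   H_jf(u)=\int_\R f(u-yv_j)\,d\varsigma(y).
\]
There is $c>0$ with $\varsigma(I)\geq c$ for every interval $I\subset[-3,3]$ of
length at least $1/\sqrt2$.

Given $\varepsilon>0$, the Besicovitch construction
\cite[Chapter~X, Theorem~1]{Stein} provides $2^N$ rectangles $R_j$ of size
$1\times2^{-N}$ whose union has area less than $\varepsilon$, while their
translates $\widetilde R_j$ by two units along the long side are disjoint. After
a quarter turn if necessary, at least half of them point within $\pi/4$ of the
vertical. Keep those, choose $v_j$ parallel to the long side of $R_j$, and put
$f_j=\mathbf 1_{R_j}$. Then $1\leq|v_j|\leq\sqrt2$, so $H_jf_j\geq c$ on
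$\widetilde R_j$. The left side of \eqref{eq:meyer} is at least $c2^{-1/p}$. By
H\"older's inequality the right side is at most $C\varepsilon^{1/p-1/2}$. This is
impossible for small $\varepsilon$.
\end{proof}

\section{Conclusion, and why rank one does not see the obstruction}
\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The boundedness of each $Q_m$ and Lemma~\ref{lem:spectral}(a) hold verbatim on
products. The Uniform Boundedness Principle gives (i)$\Rightarrow$(ii), and also
the last assertion whenever (ii) fails.

Assume (ii), and write $\Omega=\Omega_1\times\Omega'$ with $\Omega_1$
irreducible. Test $Q_m$ on $S\otimes(k_0\otimes k_0)$. The image of the second
factor converges to $k_0\otimes k_0$ in $\Sp_2$, so its $\Sp_p$ norm is eventually
at least $1/2$. Thus $\Lambda_p<\infty$ for $\Omega_1$. By
Propositions~\ref{prop:endpoints} and \ref{prop:kakeya}, we have $1<p<\infty$,
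and either $p=2$ or $\Omega_1$ has rank one. The irreducible domains of rank one
are the balls, so (iii) holds.

Assume (iii). If $p=2$, then each $Q_m$ is a contraction by \eqref{eq:polar}.
Otherwise, Proposition~\ref{prop:ball} applies to each factor, and it allows
matrix coefficients, so it bounds the tensor product. This gives (ii). Since
$p<\infty$, convergence on a dense subspace then gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) holds because the Schatten classes are nested and their norms dominate
the operator norm. In (b), necessity is Theorem~\ref{thm:main}. For sufficiency,
note that $B(Q_m(S))=\Ber_{\nu+m}B(S)$. This holds on $\Sp_2$ by
\eqref{eq:polar}, and it extends to bounded $S$ because both sides, at a fixed
point, are weak-$*$ continuous in $S$. Hence $B(Q_m(S))\to B(S)$ pointwise. A
bounded sequence $(Q_m(S))$ has a weak cluster point in $\Sp_p$, and the
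injectivity of $B$ forces that point to be $S$.
\end{proof}

Proposition~\ref{prop:limit} shows where the rank enters. The limiting multiplier
$F(\omega(x,y))$ is concentrated near $\{\omega(x,y)=0\}$. In $\R^2$, this set
consists of the pairs of proportional vectors, that is, the diagonal of the
boundary circle. Near it one finds triangular truncations and martingale
transforms, which are unbounded at $p=1,\infty$ and bounded in between. The
divergence in \cite{MO} is an endpoint effect of this kind. In $\R^4$, the same
equation is the incidence relation between points and planes of projective
space. It contains the translates of a parabola, and the resulting obstruction
is present arbitrarily close to $p=2$. The proof of Proposition~\ref{prop:limit}
applies equally to $e^{-\Lap/\alpha}$, so Theorem~\ref{thm:resolvent} also fails
in higher rank for every $p\neq2$.

Two questions remain. On the ball, we have not determined whether the order
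$\max(p,p')^2$ in Proposition~\ref{prop:endpoints} is sharp. In higher rank, our
argument does not exclude that some other M\"obius covariant procedure converges
in $\Sp_p$ for $p$ near $2$. That problem is the counterpart, for Toeplitz
operators, of the range of $p$ left open in \cite{LdlS,dlS}.

\begin{thebibliography}{99}

\bibitem{BHV} W.~Bauer, C.~Herrera Ya\~nez and N.~Vasilevski,
\emph{$(m,\lambda)$-Berezin transform and approximation of operators on weighted
Bergman spaces over the unit ball}, Oper. Theory Adv. Appl. \textbf{240} (2014),
45--68.

\bibitem{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES
\textbf{27} (1965), 55--150.

\bibitem{CGPT} J.~M.~Conde-Alonso, A.~M.~Gonz\'alez-P\'erez, J.~Parcet and
E.~Tablate, \emph{Schur multipliers in Schatten--von Neumann classes}, Ann. of
Math. \textbf{198} (2023), 1229--1260.

\bibitem{DDMO} M.~Dawson, V.~Dewage, M.~Mitkovski and G.~\'Olafsson,
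\emph{Quantum harmonic analysis on the unweighted Bergman space of the unit
ball}, arXiv:2410.23110.

\bibitem{DDO} M.~Dawson, V.~Dewage and G.~\'Olafsson, \emph{Quantum harmonic
analysis and the differential operators on weighted Bergman spaces of bounded
symmetric domains}, arXiv:2610.33428.

\bibitem{DV} G.~Dore and A.~Venni, \emph{On the closedness of the sum of two
closed operators}, Math. Z. \textbf{196} (1987), 189--201.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Function spaces and reproducing
kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990),
64--89.

\bibitem{Fefferman} C.~Fefferman, \emph{The multiplier problem for the ball},
Ann. of Math. \textbf{94} (1971), 330--336.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Kre\u{\i}n, \emph{Theory and Applications of
Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.

\bibitem{GKL} A.~Gupta, R.~Krauthgamer and J.~R.~Lee, \emph{Bounded geometries,
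fractals, and low-distortion embeddings}, Proc. 44th IEEE FOCS (2003), 534--543.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis,
\emph{Analysis in Banach Spaces, Vol.~I}, Springer, 2016.

\bibitem{JX} M.~Junge and Q.~Xu, \emph{Noncommutative Burkholder/Rosenthal
inequalities}, Ann. Probab. \textbf{31} (2003), 948--995.

\bibitem{LdlS} V.~Lafforgue and M.~de la Salle, \emph{Noncommutative
$L^p$-spaces without the completely bounded approximation property}, Duke Math.
J. \textbf{160} (2011), 71--116.

\bibitem{MO} M.~Mitkovski and Y.~Ouyang, \emph{A compact counterexample to
Su\'arez's Berezin approximation question}, arXiv:2609.10846.

\bibitem{NR} S.~Neuwirth and \'E.~Ricard, \emph{Transfer of Fourier multipliers
into Schur multipliers and sumsets in a discrete group}, Canad. J. Math.
\textbf{63} (2011), 1161--1187.

\bibitem{PST} J.~Parcet, M.~de la Salle and E.~Tablate, \emph{The local geometry
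of idempotent Schur multipliers}, Forum Math. Pi \textbf{13} (2025).

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics
I}, revised ed., Academic Press, 1980.

\bibitem{Repka} J.~Repka, \emph{Tensor products of holomorphic discrete series
representations}, Canad. J. Math. \textbf{31} (1979), 836--844.

\bibitem{Rudin} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$},
Springer, 1980.

\bibitem{dlS} M.~de la Salle, \emph{Kakeya conjecture and high-rank lattice von
Neumann algebras}, preprint.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton Univ. Press,
1993.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on
Euclidean Spaces}, Princeton Univ. Press, 1971.

\bibitem{Suarez2005} D.~Su\'arez, \emph{Approximation and the $n$-Berezin
transform of operators on the Bergman space}, J. Reine Angew. Math. \textbf{581}
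(2005), 175--192.

\bibitem{Suarez2015} D.~Su\'arez, \emph{A generalization of Toeplitz operators on
the Bergman space}, J. Operator Theory \textbf{73} (2015), 315--332.

\bibitem{UU} A.~Unterberger and H.~Upmeier, \emph{The Berezin transform and
invariant differential operators}, Comm. Math. Phys. \textbf{164} (1994),
563--597.

\bibitem{Xia} J.~Xia, \emph{Localization and the Toeplitz algebra on the Bergman
space}, J. Funct. Anal. \textbf{269} (2015), 781--814.

\end{thebibliography}

\end{document}
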